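# Off-shell ladder boxes and multiple polylogarithms

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that ladder boxes with any number of loops, and all their minors, evaluate to multiple polylogarithms with algebraic arguments when all four legs are off-shell. This holds to all orders of the expansion in the dimension and the indices. Any of the legs may also be light-like, and the first rung may carry a mass. Panzer proved the massless case with two light-like legs at one end of the ladder.

For massless propagators we also confine the singularities to an explicit hypersurface that does not depend on the graph. Twenty square roots and one finite alphabet suffice for all loop orders.

## 1 Introduction

### 1.1 Motivation

Few infinite families of Feynman graphs are known to give multiple polylogarithms at every order of the $\varepsilon$-expansion. Ladder boxes are the standard example with four legs, but the known proof needs two light-like momenta. Off-shell legs produce square roots, five at one loop and eleven at two loops. This leaves two questions.

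- **Question 1.** Are ladder boxes polylogarithmic for arbitrary external momenta?
- **Question 2.** Does one finite alphabet serve for all loop orders?

We answer both affirmatively.

### 1.2 Background

The ladder box $B_n$ has two rails, $n+1$ rungs and $n$ loops. The momenta $p_1,p_2$ enter at the ends of the first rung and $p_3,p_4$ at the ends of the last, with $p_1$ and $p_4$ on the same rail. The first rung has mass $m$ and all other edges are massless. We use Euclidean signs and treat $s=(p_1+p_2)^2$, $t=(p_1+p_4)^2$, the $p_i^2$ and $m^2$ as independent invariants.

For a connected graph $G$ with $h$ loops and Symanzik polynomials $\psi,\varphi$, consider the projective integral

$$I_G(a,D)=\int\Omega\;\psi^{\omega-D/2}\,\varphi^{-\omega}\prod_e\alpha_e^{a_e-1},\qquad \omega=\sum_e a_e-\frac{hD}{2}.\tag{1}$$

The Feynman integral is $\Gamma(\omega)I_G/\prod_e\Gamma(a_e)$. Tensor integrals are combinations of these with shifted $a$ and $D$ [P, §2.1]. We disregard scaleless graphs, for which $\varphi=0$ or (1) converges nowhere.

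Usyukina and Davydychev [UD] evaluated all off-shell ladders in the conformal case $D=4$, $a_e=1$. Panzer [P, §3.6.5] proved that all minors of $B_n$ are polylogarithmic to all orders when $p_1^2=p_2^2=m=0$.

Later results with more off-shell legs concern fixed loop orders. All one-loop integrals are polylogarithmic [M]. The planar three-loop integrals with two off-shell legs are treated in [L, CP, V]. For the double box with four off-shell legs, He et al. [H] derived a canonical differential equation with eleven square roots. Such an equation does not by itself imply an expression in multiple polylogarithms [BD].

### 1.3 Overview

Near a point where all $a_e$ and $D/2$ are integers, $I_G$ is a power series divided by a product of rational linear forms (Lemma 2.1). The *coefficients* of $I_G$ are the rational linear combinations of Taylor coefficients of these power series. They include all terms of the usual $\varepsilon$-expansions.

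**Definition 1.1.** For an algebraically closed field $k\subset\mathbb C$, let $\mathcal P(k)$ be the $k$-algebra generated by the convergent hyperlogarithms
$$\int_\gamma \frac{dz}{z-\sigma_1}\cdots\frac{dz}{z-\sigma_r},$$
where the letters $\sigma_i$ and the endpoints of $\gamma$ lie in $k$. These are values of analytically continued multiple polylogarithms at arguments in $k$.

An analytic function on a connected open subset of $\mathbb R^p$ is *polylogarithmic over $k$* if, on some open subset, it is a polynomial in algebraic functions and in hyperlogarithms whose letters and endpoints are algebraic functions, all defined over $k$.

**Theorem 1.2.** *Let $G$ be a connected minor of a ladder box, with $s>0$ and $t,p_1^2,\dots,p_4^2,m^2\ge0$. Let $k$ be the algebraic closure of the field generated by these invariants. Then all coefficients of $I_G$ lie in $\mathcal P(k)$. If we prescribe which invariants vanish, the coefficients are polylogarithmic over $\overline{\mathbb Q}$ as functions of the others.*

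To describe the singularities, put

$$\begin{aligned}
c&=\tfrac12\,(s+p_2^2-p_1^2,\ s+p_1^2-p_2^2,\ p_1^2+p_2^2-s),&\rho^2&=c_3^2-p_1^2p_2^2,\\
c'&=\tfrac12\,(s+p_3^2-p_4^2,\ s+p_4^2-p_3^2,\ p_3^2+p_4^2-s),&\rho'^2&=c_3'^2-p_3^2p_4^2,
\end{aligned}$$

and $y_0=st-\sum_{i\ne j}c_ic'_j$. For $j,l\in\{1,2,3\}$ define

$$\Delta_0=y_0^2-4\rho^2\rho'^2,\qquad \Delta^\pm_{jl}=(y_0\pm2c_jc'_l)^2-4(c_j^2-\rho^2)(c_l'^2-\rho'^2).$$

Normalize $s=1$. Let $T\subset\mathbb C^5$ be the set where none of $t$, $p_i^2$, $\rho^2$, $\rho'^2$, $\Delta_0$, $\Delta_{jl}^\pm$ vanishes. Let $\widetilde T\to T$ be the connected covering defined by the twenty roots $\rho$, $\rho'$ and $(\Delta^\pm_{jl})^{1/2}$.

**Theorem 1.3.** *Let $G$ be a connected minor of a massless ladder box, with $s=1$ and $t,p_i^2>0$. Every coefficient of $I_G$ continues analytically along all paths in $T$. It is a linear combination, with regular functions on $\widetilde T$ as prefactors, of homotopy invariant iterated integrals of the forms $d\log f$, where $f$ is a unit on $\widetilde T$.*

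The units modulo constants form a finitely generated group. Its generators are therefore a finite alphabet for all graphs and all orders.

Section 2 turns a ladder into an integral over staircase paths in three-space and bounds its singularities. This extends Panzer's forest functions to general kinematics. Section 3 shows that all but two integrations are linear, and performs the last two with Stokes' theorem. Section 4 compares the results with known computations.

### 1.4 Outlook

Theorem 1.3 is an upper bound. Nine of the $\Delta^\pm_{jl}$ are absent at two loops, and we do not prove that they occur later. The proof of Theorem 1.2 introduces auxiliary letters that cancel in the sum, so it does not give economical formulas.

## 2 Parametric Feynman integrals

From now on $s=1$. Restoring $s$ multiplies (1) by $s^{-\omega}$, which does not affect Theorem 1.2.

### 2.1 Analytic regularization and minors

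We use the following reduction to finite integrals.

**Lemma 2.1** ([P, §2.2]; see also [BFP]). *For every point $(a^0,D^0)$ there is a finite identity*
$$L\cdot I_G(a,D)=\sum_iR_i\,I_G(a+n_i,D+2n_i')$$
*with integer shifts, in which all integrals on the right converge near $(a^0,D^0)$. Here $L$ is a product of rational affine linear forms in $(a,D)$, and the $R_i$ are polynomials over $\mathbb Q$ in $a$, $D$ and the invariants. The identity depends only on which invariants vanish.*

**Lemma 2.2.** *Let $G$ be a connected minor of $B_n$, and put $m=0$ if the first rung is not an edge of $G$. The coefficients of $I_G$ are linear combinations of those of $I_{B_n}$ over $\mathbb Q[\zeta(2),\zeta(3),\dots]$.*

*Proof.* Let $g$ be a Laurent polynomial with positive coefficients and full-dimensional Newton polytope. The integral $J_g=\int g^{-D/2}\prod\alpha_e^{a_e-1}d\alpha_e$ over the positive orthant converges when $D>0$ and $2a/D$ is interior to this polytope [BFP].

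Consider a facet. After a unimodular monomial substitution and division by a monomial, $g$ is a polynomial in $\alpha_1$, and its part on the facet is $g_0=g|_{\alpha_1=0}$. These operations preserve the integer points $(a,D/2)$.

If $J_{g_0}$ converges, so does $J_g$ for small $a_1>0$. The integral over the variables other than $\alpha_1$ increases to $J_{g_0}$ as $\alpha_1\downarrow0$. Hence $a_1J_g\to J_{g_0}$ as $a_1\downarrow0$. So $J_{g_0}$ is a residue of $J_g$, and its coefficients are coefficients of $J_g$. By iteration, the same holds for every face.

Take $g=\psi+\varphi$ for $B_n$. Its Newton polytope is full-dimensional, since $B_n$ is 2-connected and $\varphi\neq0$. We may obtain $G$ by deleting edges and contracting a forest. Since $g$ is linear in the parameters of these edges, the contraction–deletion formula identifies $\psi_G+\varphi_G$, up to a monomial, with the part of $g$ on a face.

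Finally, for every graph,
$$J_{\psi+\varphi}=\frac{\Gamma(\omega)\Gamma(D/2-\omega)}{\Gamma(D/2)}\,I_G .$$
The expansions of this factor and its inverse involve only zeta values. ∎

It therefore suffices to treat convergent integrals of $B_n$.

### 2.2 Ladder boxes and forest functions

Put $(y_1,y_2,y_3)=(p_4^2,p_3^2,1)$ and define
$$Q(x)=x_1x_2+x_1x_3+x_2x_3+\rho^2,\qquad \ell(x)=y_0+y_1x_1+y_2x_2+y_3x_3 .$$
In the coordinates $z=x-c$ they have non-negative coefficients:

$$Q=z_1z_2+p_1^2z_1+p_2^2z_2+(1+z_1+z_2)z_3,\qquad \ell=t+p_4^2z_1+p_3^2z_2+z_3.\tag{2}$$

Let $N=3n$. Each $u\in\mathbb R_+^N$ defines a staircase path
$$x^{(0)}=c+m^2e_3,\qquad x^{(j)}=x^{(j-1)}+u_je_j,$$
where the index of the unit vector $e_j$ is read modulo 3. Write $Q_j=Q(x^{(j)})$. By (2), $Q_j>0$ for $j\ge2$.

Denote the Schwinger parameters of the rungs by $\gamma_0=1,\gamma_1,\dots,\gamma_n$. Denote those of the rails in the $r$-th loop by $\alpha_r$ (on the rail of $p_1$) and $\beta_r$.

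**Lemma 2.3.** *Set $\lambda_0=1$ and $\lambda_r=\lambda_{r-1}Q_{3r-1}/Q_{3r}$. The substitution*
$$\alpha_r=\lambda_{r-1}u_{3r-2},\qquad \beta_r=\lambda_{r-1}u_{3r-1},\qquad \gamma_r=\lambda_{r-1}Q_{3r-1}/u_{3r}$$
*is a bijection of $\mathbb R_+^N$ that preserves the measure $\prod du_j/u_j$. It gives*

$$\psi=\prod_{r=1}^n\frac{\lambda_{r-1}Q_{3r}}{u_{3r}},\qquad \frac{\varphi}{\psi}=\lambda_n\,\ell(x^{(N)}).\tag{3}$$

*Proof.* Each parameter is $u_j^{\pm1}$ times a positive function of $u_1,\dots,u_{j-1}$. This proves the first claim.

Since (3) is a rational identity, we may assume that the invariants come from Euclidean momenta. We work loop by loop in dual coordinates, as is customary for conformal integrals [BMHW]. Let $X_1,\dots,X_n$ belong to the loops. Let $X_0,X_{n+1}$ belong to the regions beyond the end rungs, and $X_\pm$ to those beyond the rails. Then $\psi$ is the determinant and $\varphi/\psi$ the minimum of the quadratic function
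$$m^2+\sum_{r=0}^n\gamma_r(X_r-X_{r+1})^2+\sum_{r=1}^n\big[\alpha_r(X_r-X_+)^2+\beta_r(X_r-X_-)^2\big]$$
of $X_1,\dots,X_n$. For $x=c+z$ put
$$W_x(X)=(X-X_0)^2+z_1(X-X_+)^2+z_2(X-X_-)^2+z_3 .$$
Its leading coefficient is $\mu=1+z_1+z_2$. By (2), its minimum is $Q(x)/\mu$, and $W_x(X_{n+1})=\ell(x)$. Completing the square gives

$$\min_X\big[\lambda W_x(X)+\gamma(X-X')^2\big]=\frac{\lambda\gamma}{\gamma+\lambda\mu}\Big[W_x(X')+\frac{\lambda Q(x)}{\gamma}\Big].\tag{4}$$

Suppose that eliminating $X_1,\dots,X_{r-1}$ has produced $\lambda_{r-1}W_{x^{(3r-3)}}(X_r)$. This holds for $r=1$. The two rail edges change it to $\lambda_{r-1}W_{x^{(3r-1)}}(X_r)$.

Now apply (4) with $\gamma=\gamma_r$. Since $Q_{3r}=Q_{3r-1}+\mu u_{3r}$, the pivot is $\gamma_r+\lambda_{r-1}\mu=\lambda_{r-1}Q_{3r}/u_{3r}$, and the minimum is $\lambda_rW_{x^{(3r)}}(X_{r+1})$. The determinant is the product of the pivots. ∎

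**Example 2.4.** For the massless box, $Q_2=\alpha_1\beta_1+p_1^2\alpha_1+p_2^2\beta_1$. Equation (3) returns the familiar $\psi=1+\alpha_1+\beta_1+\gamma_1$ and $\varphi=Q_2+\gamma_1(t+p_4^2\alpha_1+p_3^2\beta_1)$.

**Definition 2.5.** A *staircase integral* is an integral

$$F=\int_{\mathbb R_+^N}\prod_P P^{n_P}\log^{m_P}\!P\;du,\qquad P\in\{u_1,\dots,u_N,\,Q_2,\dots,Q_N,\,\ell(x^{(N)})\},\tag{5}$$

with $n_P\in\mathbb Z$ and $m_P\in\mathbb N_0$, which converges when the logarithms are omitted.

Its *forest function* $f_j(x)$, for $3\le j\le N$, is defined on the octant $x^{(0)}+\mathbb R_+^3$. We keep only the factors that belong to $u_i$ and $Q_i$ with $i\le j$, and integrate over $u_1,\dots,u_j$ against $\delta^{(3)}(x^{(j)}-x)$.

Two observations settle convergence and analyticity.

First, on a normal crossings model the integrand without logarithms is locally a monomial times a unit. So convergence is an open condition on the exponents, and logarithms do not affect it. By Lemmas 2.1 and 2.3, every coefficient of $I_{B_n}$ is thus a linear combination of staircase integrals, with polynomials over $\mathbb Q$ in the invariants as prefactors.

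Second, suppose that each $P$ is a polynomial in parameters $\theta$, with non-negative functions of the integration variables as coefficients. Then $P(\theta')/P(\theta)$ is a convex combination of finitely many monomials in the $\theta'_i/\theta_i$. Convergence for one positive $\theta$ therefore implies convergence and analyticity for all positive $\theta$. We call this the *positivity argument*.

It applies to $F$ as a function of the non-zero invariants. It also applies to $f_j$, once we divide each $u_i$ by the corresponding coordinate of $x-x^{(0)}$. By Tonelli's theorem $f_j$ converges almost everywhere, so it is analytic on the whole octant. For $j>3$, $l\equiv j\bmod 3$ and suitable integer exponents it satisfies

$$f_j(x)=Q(x)^{b}\log^{b'}\!Q(x)\int_0^{x_l-x_l^{(0)}}f_{j-1}(x-ue_l)\,u^{e}\log^{e'}\!u\;du.\tag{6}$$

This generalizes the recursions of [P, §2.5].

### 2.3 Landau varieties

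We first reduce the study of singularities to cohomology with constant coefficients. The tool is the standard regularization of twisted cycles [AK, §3.2].

**Lemma 2.6.** *Let $P_1,\dots,P_r\in\mathbb R[\theta,u]$ include the coordinates $u_1,\dots,u_M$. Let $U$ be Zariski open in complex $\theta$-space, let $X\subset U\times\mathbb C^M$ be the set where no $P_i$ vanishes, and let $\pi\colon X\to U$ be the projection. Assume that all $R^q\pi_!\mathbb C$ are local systems. Suppose that*
$$F(\theta)=\int_{P_1,\dots,P_r>0}\ \prod_iP_i^{n_i}\log^{m_i}\!P_i\;du$$
*is analytic on a connected open set of real $\theta$, where it converges without the logarithms. Then $F$ continues along every path in $U$. Its monodromy is unipotent on every covering on which $R^M\pi_!\mathbb C$ is unipotent.*

*Proof.* Near a generic real $\theta$, compactify the fibres simultaneously, over $\mathbb R$ and with normal crossings boundary. The integral $F(\theta,\nu)=\int\prod P_i^{n_i+\nu_i}du$ converges near $\nu=0$, and $F(\theta)$ is one of its derivatives there.

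The $P_i$ embed each fibre as a closed subvariety of a torus. Hence $\nu(E)=\sum_i\nu_i\operatorname{ord}_EP_i$ is a non-zero linear form for each boundary divisor $E$. Replace a small interval in each boundary coordinate by a circle. This produces a compact twisted cycle, over which the integral equals
$$F(\theta,\nu)\prod_E\big(e^{2\pi i\nu(E)}-1\big).$$
Restrict to finitely many generic lines $\nu=\epsilon\nu^0$ and expand in $\epsilon$. Then $F(\theta)$ is a constant linear combination of Taylor coefficients of integrals over compact cycles.

Modulo a power of $\epsilon$, the branches of $\prod P_i^{\epsilon\nu_i^0}$ generate a local system $\mathcal L$ that is an iterated extension of constant sheaves. By the long exact sequences, $R^M\pi_!\mathcal L$ is a local system, built from subquotients of $R^M\pi_!\mathbb C$. By Poincaré duality, a compact cycle defines a local section of it. Integration along the fibres maps this local system to the sheaf of holomorphic functions on $U$. Both claims follow. ∎

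We now show that the staircase generates only finitely many subvarieties of $\mathbb C^3$. The argument is a sheaf version of Stembridge's elimination of linear variables [S]. It takes the place of the compatibility graphs in [P].

For $\{i,j,l\}=\{1,2,3\}$ and any $\sigma$ we have

$$Q=(x_i+x_l)(x_j+x_l)-(x_l^2-\rho^2)=Q|_{x_l=\sigma}+(x_l-\sigma)(x_i+x_j).\tag{7}$$

Call a line *axial* if it is parallel to a coordinate axis. An axial line through a point of the quadric $\mathbf V(Q)$ either lies in the quadric or meets it only at that point.

If $m=0$, then $x^{(0)}=c\in\mathbf V(Q)$, and we put $\Pi_0=\{c\}$. If $m>0$, let $\Pi_0$ consist of $x^{(0)}$ and the three points where its axial lines meet the quadric. Let $\Sigma$ consist of $\rho$, the coordinates of the points of $\Pi_0$, and their negatives. Let $\Pi$ consist of $\Pi_0$ and all permutations of the points $(\rho,-\rho,\sigma)$ with $\sigma\in\Sigma$.

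Let $\mathcal Z$ be the following list, where $\sigma\in\Sigma$:

- the space $\mathbb C^3$, the quadric $\mathbf V(Q)$ and the planes $\mathbf V(x_i+x_j)$;
- the planes $H_l(\sigma)=\{x_l=\sigma\}$ and the lines $L_{ij}(\sigma)=\{x_i=\sigma,\ x_j=-\sigma\}$;
- for $\sigma^2\ne\rho^2$, the hyperbolas $C_l(\sigma)=H_l(\sigma)\cap\mathbf V(Q)$ and the cylinders $K_l(\sigma)=\mathbf V(Q|_{x_l=\sigma})$;
- the points of $\Pi$ and the axial lines through them.

Let $\mathcal C$ be the triangulated category of complexes of sheaves on $\mathbb C^3$ generated by the constant sheaves $\mathbb C_Z$ with $Z\in\mathcal Z$. Let $Y_j\subset\mathbb C^j$ be the set where $u_1,\dots,u_j$ and $Q_2,\dots,Q_j$ are non-zero. Let $\mathcal F_j$ be the derived direct image with compact supports of $\mathbb C$ under $x^{(j)}\colon Y_j\to\mathbb C^3$.

**Lemma 2.7.** *We have $\mathcal F_j\in\mathcal C$ for all $j$.*

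*Proof.* Let $q_l$ be the projection that forgets $x_l$. We claim that $\mathcal C$ is stable under restriction to the quadric and under the functors $q_l^*Rq_{l!}$. It suffices to check the generators.

By (7), the intersections with the quadric are as follows.

- The plane $\mathbf V(x_i+x_j)$ meets it in $L_{ij}(\pm\rho)$.
- The plane $H_l(\sigma)$ meets it in $C_l(\sigma)$ if $\sigma^2\neq\rho^2$. Otherwise it meets it in $L_{li}(\sigma)\cup L_{lj}(\sigma)$.
- The cylinder $K_l(\sigma)$ meets it in $C_l(\sigma)\cup L_{ij}(\pm\rho)$.
- Every other proper subvariety in $\mathcal Z$ lies in it, misses it, or meets it in one point of $\Pi$.

Distinct components of these intersections meet only in points of $\Pi$. This proves stability under restriction.

If $Z$ is a union of lines in direction $l$, then $q_l^*Rq_{l!}\mathbb C_Z=\mathbb C_Z[-2]$. If $q_l$ embeds $Z$, we obtain the constant sheaf on $q_l^{-1}q_l(Z)$. For points, lines and planes, this set is again in $\mathcal Z$. The remaining cases are:

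| $Z$ | direction | resulting set |
|---|---|---|
| $C_l(\sigma)$ | $l$ | $K_l(\sigma)$ |
| $C_l(\sigma)$ | $i$ | $H_l(\sigma)\setminus L_{lj}(\sigma)$ |
| $K_l(\sigma)$ | $i$ | $\mathbb C^3\setminus H_j(-\sigma)$ |
| $\mathbf V(Q)\setminus L_{ij}(\pm\rho)$ | $l$ | $\mathbb C^3\setminus\mathbf V(x_i+x_j)$ |

The claim follows from the triangles of open and closed decompositions.

Now $\mathcal F_0$ is the skyscraper sheaf at $x^{(0)}$. Let $l\equiv j\bmod 3$. The direct image from $Y_{j-1}\times\mathbb C$ is $q_l^*Rq_{l!}\mathcal F_{j-1}$, by base change. The closed subset $u_j=0$ contributes $\mathcal F_{j-1}$. After removing it, the closed subset $Q_j=0$ contributes the restriction to the quadric. So $\mathcal F_{j-1}\in\mathcal C$ implies $\mathcal F_j\in\mathcal C$. ∎

Let $S_0$ be the set of irreducible factors of

$$Q,\qquad x_i+x_j,\qquad x_l-\sigma,\qquad Q|_{x_l=\sigma}\qquad(\sigma\in\Sigma).\tag{8}$$

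Their zeros contain every member of $\mathcal Z$ except $\mathbb C^3$. Lemma 2.6, with $\theta=x$ and fibre coordinates $u_4,\dots,u_j$, gives the following.

**Corollary 2.8.** *Every forest function continues along all paths that avoid the zeros of $S_0$.*

The same method controls the dependence on the kinematics.

**Proposition 2.9.** *For $m=0$ and $t,p_i^2>0$, every coefficient of $I_{B_n}$ continues along all paths in $T$ and has unipotent monodromy on $\widetilde T$.*

*Proof.* On $T$, the quantities $\rho$, $c_i+c_j$ and $c_l^2-\rho^2=(c_i+c_l)(c_j+c_l)$ do not vanish. So once $\rho$ is adjoined, the case distinctions in Lemma 2.7 do not depend on the kinematics. Its proof therefore applies to the whole family.

The complex $R\pi_!\mathbb C$ for (5) is the direct image of $\mathcal F_N$ restricted to $\ell\ne0$. It is thus built from the direct images of the families $Z$ and $Z\cap\mathbf V(\ell)$, for $Z\in\mathcal Z$. The families $Z$ are trivial. For the intersections there are four cases.

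1. If $Z$ is a union of lines in direction $l$, the intersection is isomorphic to $q_l(Z)$, because $y_l\ne0$.
2. If $Z$ is a point $p\in\Pi$, the intersection is empty where $\ell(p)\ne0$.
3. On $C_l(\sigma)$ use the coordinate $\xi=x_i+\sigma\in\mathbb C^*$. Then
$$\ell=y_i\xi+(y_0-2\sigma c_l')+y_j(\sigma^2-\rho^2)/\xi,\qquad y_iy_j=c_l'^2-\rho'^2 .$$
For $\sigma=\mp c_r$ we get two distinct points, with discriminant $\Delta_{rl}^\pm$.
4. On the plane $\mathbf V(\ell)$, the quadratic part of $Q$ has discriminant $4\rho'^2$. After adjoining $\rho'$ we have $Q=\xi\eta-\Delta_0/(4\rho'^2)$ in suitable affine coordinates. So the intersection with the quadric is $\mathbb C^*$.

All these families become trivial on $\widetilde T$. Note that $\ell(c)=t$, and let $\Xi$ be the product of $\ell(p)$ over the other points of $\Pi$. By Lemma 2.6, the proposition holds with $T$ replaced by $T\setminus\mathbf V(\Xi)$.

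The polynomial $\Xi$ is monic in $t$. Its roots have the form $A+B\rho$ with $A,B\in\mathbb Q[p_1^2,\dots,p_4^2]$ and $B\ne0$. The reflection $p_1\leftrightarrow p_4$, $p_2\leftrightarrow p_3$ of the ladder preserves both $T$ and the space of coefficients. So the proposition also holds on $T\setminus\mathbf V(\Xi')$, where $\Xi'$ is the mirror image of $\Xi$.

Since $1,\rho,\rho'$ are linearly independent over the rational functions, $\Xi$ and $\Xi'$ are coprime. The local system of branches therefore extends to the complement of a subset of codimension two in $T$. By Hartogs' theorem it extends to $T$. ∎

## 3 Hyperlogarithms

Throughout this section $k\subset\mathbb C$ is countable and algebraically closed.

### 3.1 Preliminaries on iterated integrals

For a smooth connected affine variety $U$, let $\Lambda(U)$ be the complex span of the forms $d\log f$ for units $f$. Residues at the boundary show that $\Lambda(U)$ embeds in $H^1(U,\mathbb C)$.

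A linear combination of words in $\Lambda(U)$ is *integrable* if it vanishes whenever two adjacent positions are replaced by their wedge product. Its iterated integral is then homotopy invariant. Let $\mathcal B(U)$ be the space of germs $\sum R_w\int w$, with $R_w$ regular and $w$ integrable.

If $F\in\mathcal B(U)$ involves only words of length at most $r$, path concatenation shows that loops $\gamma_i$ act by

$$(\gamma_1-1)\cdots(\gamma_r-1)F=\sum_{|w|=r}R_w\,\langle w,\gamma_1\otimes\cdots\otimes\gamma_r\rangle .\tag{9}$$

In particular, the representation of $F$ is unique once the base point is fixed.

**Lemma 3.1.** *Let $U'$ be a connected finite covering of a dense affine open subset of $U$. Suppose that a germ $F$ lies in $\mathcal B(U')$ and continues along all paths in $U$ with unipotent monodromy. Then $F\in\mathcal B(U)$.*

*Proof.* Let $r$ be the maximal length of the words of $F$ on $U'$. Each $\gamma\in\pi_1(U)$ has a power $\gamma^e$ that comes from $\pi_1(U')$. By unipotence, $\gamma-1$ acts as a polynomial in $\gamma^e-1$ without constant term. So any product of $r+1$ operators $\gamma-1$ kills $F$.

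It follows that (9) descends to a multilinear map on $H_1(U)$ with values in single-valued holomorphic functions on $U$. These functions are regular on $U'$, hence on $U$. Moreover, the letters of the part of length $r$ lie in $\Lambda(U')\cap H^1(U)$.

This intersection equals $\Lambda(U)$. Indeed, taking norms shows that such a form comes from the open subset of $U$, and its residues along the divisors of $U$ vanish. So the part of length $r$ defines an element of $\mathcal B(U)$. Subtract it and use induction on $r$. ∎

For a finite set $S\subset k[x]$ of irreducible polynomials, let $X_S$ be the complement of their zeros. Let $\mathcal B_k(S)\subset\mathcal B(X_S)$ be the $\mathcal P(k)$-span of the germs $R\int_b w$ with $R$, $w$ and the base point $b$ defined over $k$.

A path between $k$-points is homotopic to a polygon with vertices over $k$. Along each side, an iterated integral is a combination of hyperlogarithms. Hence all branches of an element of $\mathcal B_k(S)$ take values in $\mathcal P(k)$ at $k$-points. By path concatenation, these spaces are independent of $b$ and stable under analytic continuation. They are also compatible with pull-back by rational maps over $k$.

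The total differential of a hyperlogarithm [P, §3.3] shows that, as a function of its distinct letters and endpoints, it lies in $\mathcal B_k(S)$ for the set $S$ of their differences.

Lemma 3.1 and uniqueness give, for $S\subset S'$:

$$F\in\mathcal B_k(S')\text{ continues along all paths in }X_S\ \Longrightarrow\ F\in\mathcal B_k(S).\tag{10}$$

We also need Brown's integration step [B2], [P, §3.6.3], with its constants made explicit.

**Lemma 3.2.** *Let all elements of $S\subset k[x,u]$ have degree at most one in $u$, and let $f\in\mathcal B_k(S)$. A convergent integral $\int f\,du$, whose limits are zeros of elements of $S$ or infinity, lies in $\mathcal B_k(S')$. Here $S'$ consists of the irreducible factors of the leading coefficients, of the pairwise resultants, and of the restrictions to a general hyperplane $u=u_0\in k$.*

*Proof.* By path concatenation, $f$ is a combination of hyperlogarithms in $u$ based at $u_0$. The prefactors are rational functions times iterated integrals on the hyperplane $u=u_0$. Partial fractions and integration by parts give a primitive of the same kind.

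Its regularized limits at the endpoints are hyperlogarithms in $u_0$ and the zeros of the elements of $S$. The differences of these points factor into elements of $S'$, and so do all denominators. ∎

### 3.2 Parameters and limits

The next lemma passes from numbers to functions. It also lets us use cutoffs freely.

**Lemma 3.3.** *Let $F$ be analytic on a connected open set $V\subset\mathbb R^p$, with $F(\theta)\in\mathcal P(\overline{k(\theta)})$ for all $\theta\in V$.*

1. *The function $F$ is polylogarithmic over $k$.*
2. *If $V=(0,\delta_0)$ and $F$ has a finite limit at $0$, this limit lies in $\mathcal P(k)$.*

*Proof.* For almost all $\theta$, the coordinates are algebraically independent over $k$. Each element of $\overline{k(\theta)}$ is then the value at $\theta$ of a holomorphic algebraic germ over $k$. So $F(\theta)$ is the value of an expression as in Definition 1.1 that is holomorphic on a rational ball containing $\theta$.

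There are only countably many such balls and expressions. One expression therefore agrees with $F$ on a set of positive measure, and hence on its ball. This proves 1.

For 2, continue this expression to an interval $(0,\delta_1)$. It is a combination, with algebraic prefactors, of iterated integrals $J(\delta)=\int_b^{a(\delta)}w$ on some $X_S$, where $a$ is an algebraic arc over $k$. After replacing $\delta$ by a power, all algebraic functions are Laurent series over $k$. It suffices to show that the expansion of $J$ in $\delta$ and $\log\delta$ has coefficients in $\mathcal P(k)$.

Differentiation and induction on the length of $w$ prove this for all but the constant term. To find that term, truncate $a$ to a Laurent polynomial $\tilde a$. If we keep enough terms, each $f\in S$ equals $f(a(\delta))(1+O(\delta))$ along the segment from $\tilde a(\delta)$ to $a(\delta)$, and $d\log f=O(\delta)$ there. So non-empty iterated integrals along this segment are $O(\delta)$.

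The iterated integrals up to $\tilde a(\delta)$ are hyperlogarithms in $\delta$, with letters in $k$ and coefficients in $\mathcal P(k)$. They grow at most like powers of $\log\delta$. Their constant terms lie in $\mathcal P(k)$ by shuffle regularization [P, §3.3]. By path concatenation, $J$ has the same constant term as $\int_b^{\tilde a(\delta)}w$. ∎

### 3.3 Integration beyond linear reducibility

The last two integrations of a ladder involve quadratic polynomials. We follow Brown's strategy for moduli spaces [B1], which Tosi extended to certain hyperplane arrangements [T]: find a primitive and apply Stokes' theorem.

Primitives exist because of a Koszul property. We prove it with residues, in the spirit of Positselski's work on Milnor K-theory [Po], and with a standard change of rings (compare [AE]).

Call a graded module, bounded below, over a connected graded algebra $E$ *$e$-linear* if $\operatorname{Tor}^E_i(k,\cdot)$ is concentrated in degree $i+e$ for all $i$. We impose no finiteness conditions.

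**Lemma 3.4.** *Let $E\subset E'$ be connected graded algebras such that $E'/E$ is $1$-linear over $E$. An $E'$-module that is $e$-linear over $E$ is $e$-linear over $E'$.*

*Proof.* Such a module $M$ is generated by $M_e$. The kernel $M'$ of $E'\otimes M_e\to M$ lives in degrees at least $e+1$. So $\operatorname{Tor}_i^E(k,M')$ lives in degrees at least $i+e+1$.

Both $\operatorname{Tor}^E_{i+1}(k,M)$ and $\operatorname{Tor}^E_i(k,E'\otimes M_e)$ live in degrees at most $i+e+1$. By the long exact sequence, $M'$ is $(e+1)$-linear over $E$. Iteration gives a linear free resolution of $M$ over $E'$. ∎

Let $A=k\oplus A^1\oplus A^2$ be the algebra of forms on the plane generated over $k$ by all $d\log f$ with $\deg f\le2$. Let $V_r\subset(A^1)^{\otimes r}$ be the space of integrable words.

**Lemma 3.5.** *The map $A^1\otimes V_{r+1}\to A^2\otimes V_r$, which wedges with the first letter, is surjective.*

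*Proof.* Let $A_{\rm lin}\subset A$ be generated by the linear $f$. Given linear coordinates $(u,v)$, let $E_u\subset A_{\rm lin}$ be generated by the $d\log(u-\sigma)$ with $\sigma\in k$. Products of positive degree vanish in $E_u$, so $k$ is $0$-linear over $E_u$.

Every $R\,du\wedge dv\in A^2$ satisfies $R=O(1/v)$ as $v\to\infty$. So it vanishes if all its poles lie on lines of constant $u$. If it has poles on other lines $\mathbf V(f)$, we can remove each by subtracting an element of $E_u^1\wedge d\log f$, which is uniquely determined by the residue. This has two consequences.

- An element of $A^2$ with poles only on lines belongs to $A_{\rm lin}$.
- The quotient $A_{\rm lin}/E_u$ is a free $E_u$-module with generators in degree one.

By Lemma 3.4, $k$ is $0$-linear over $A_{\rm lin}$.

Now let $C=\mathbf V(f)$ be an irreducible conic. Choose $u$ to be a linear factor of the quadratic part of $f$. Then

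$$f=a(u)v+b(u),\qquad a\ne0,\tag{11}$$

so $u$ is a rational parameter on $C$. Let $M_C$ be the algebra generated by the logarithmic differentials of rational functions on $C$. It is an $A_{\rm lin}$-module by restriction, and it is free of rank one over $E_u$. By Lemma 3.4, it is $0$-linear over $A_{\rm lin}$.

The residues along all conics define an $A_{\rm lin}$-linear map $A\to\bigoplus_CM_C$ of degree $-1$. It is surjective, since $E_u\wedge d\log f$ maps onto the summand $M_C$. Its kernel is $A_{\rm lin}$, by the first consequence above. Hence $A/A_{\rm lin}$ is $1$-linear over $A_{\rm lin}$. By Lemma 3.4 again, $k$ is $0$-linear over $A$.

In a linear resolution $\cdots\to A\otimes V'_2\to A\otimes V'_1\to A\to k$ we have $V_1'=A^1$ and $V'_{r+1}=\ker(A^1\otimes V'_r\to A^2\otimes V'_{r-1})$. Thus $V'_r=V_r$ by induction. Since $A^3=0$, exactness at $A^2\otimes V_r$ is the assertion. ∎

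**Lemma 3.6.** *Let $S\subset k[x,y]$ consist of polynomials of degree at most two, and let $g\in\mathcal B_k(S)$. There is a finite set $S'\supset S$, again of degree at most two, such that every branch of $g\,dx\wedge dy$ has a primitive with coefficients in $\mathcal B_k(S')$.*

*Proof.* All rational forms in this proof have poles only on lines and conics. We first show that each rational $2$-form equals $\alpha+d\eta$, with $\alpha\in A^2$ and $\eta$ rational.

In coordinates (11), the polar part along $\mathbf V(f)$ is $\sum_{i\ge1}R_i(u)f^{-i}\,du\wedge df$. The terms with $i\ge2$ are exact. Partial fractions in $u$ write the term $i=1$ as an exact form plus an element of $A^2$. Subtracting the polar part creates new poles only on lines of constant $u$.

In this way we remove all conics. Then, for one fixed choice of $(u,v)$, we remove all lines on which $u$ is not constant. The remainder is polynomial in $v$, hence exact.

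Now let $w\in V_r$. By Lemma 3.5, $\alpha\int w$ is the differential of a combination of forms $\alpha'\int w'$ with $\alpha'\in A^1$ and $w'\in V_{r+1}$. Also, $d\eta\int w$ differs from $d(\eta\int w)$ only by terms with shorter words. Induction on $r$ gives a primitive.

The construction uses only words and rational prefactors, and these span a finite-dimensional space as the branch and the base point vary. So one set $S'$ serves for all. ∎

**Lemma 3.7.** *In the situation of Lemma 3.6, assume that $k$ is stable under complex conjugation and that $g$ is analytic and absolutely integrable on $\mathbb R_+^2$. Then $\int_{\mathbb R_+^2}g\,dx\,dy\in\mathcal P(k)$.*

*Proof.* A projective transformation maps the quadrant to a bounded triangle and preserves lines and conics. We work on this triangle and take $S'$ from Lemma 3.6.

The real zeros of $S'$ consist of real lines, real conics and finitely many points over $k$. By cylindrical decomposition, the triangle is, up to measure zero, a finite union of cells
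$$a<x<b,\qquad \chi_-(x)<y<\chi_+(x)$$
that avoid these zeros. Here $a,b\in k$, and the graphs of the analytic functions $\chi_\pm$ are arcs of lines or conics over $k$.

Fix a cell. By the Puiseux expansions at $a$ and $b$, there is an integer $e$ such that $\chi_+-\chi_->2\delta^e$ on $[a+\delta,b-\delta]$ for all small $\delta>0$. Let $F(\delta)$ be the integral of $g$ over
$$a+\delta\le x\le b-\delta,\qquad \chi_-(x)+\delta^e\le y\le\chi_+(x)-\delta^e .$$
It is analytic in $\delta$ and tends to the integral over the cell.

The cell is simply connected, so the primitive is single-valued on it. By Stokes' theorem, $F(\delta)$ is a sum of integrals along four arcs of lines or conics. These curves and the endpoints of the arcs are defined over $\overline{k(\delta)}$. After rational parametrization we are integrating hyperlogarithms in one variable, so $F(\delta)\in\mathcal P(\overline{k(\delta)})$. Now apply Lemma 3.3(2) and sum over the cells. ∎

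### 3.4 Ladder box integrals

Let $k$ be the field of Theorem 1.2. It is stable under conjugation and contains $\Sigma$.

**Proposition 3.8.** *All forest functions lie in $\mathcal B_k(S_0)$, with $S_0$ as in (8).*

*Proof.* The function $f_3$ is a product of powers and logarithms of $x_l-x_l^{(0)}$, $Q|_{x_3=x_3^{(0)}}$ and $Q$. Suppose that $f_{j-1}\in\mathcal B_k(S_0)$. The polynomials (8) are linear in each variable, so Lemma 3.2 applies to (6). It gives $f_j\in\mathcal B_k(S')$ for some $S'\supset S_0$. Corollary 2.8 and (10) remove the additional polynomials. ∎

*Proof of Theorem 1.2.* By Lemmas 2.1–2.3 it suffices to treat a staircase integral $F$. By Fubini's theorem, $F$ is the absolutely convergent integral over a quadrant of
$$g(x_1,x_2)=\int_{x_3^{(0)}}^\infty f_N(x)\,\ell(x)^{e}\log^{e'}\!\ell(x)\,dx_3 .$$
The positivity argument shows that $g$ is analytic on this quadrant.

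By Proposition 3.8 and Lemma 3.2, $g\in\mathcal B_k(S)$, where $S$ arises from $S_0\cup\{\ell\}$ by eliminating $x_3$. We check that all elements of $S$ have degree at most two.

This is clear for leading coefficients, for restrictions to a hyperplane, and for resultants with a polynomial of total degree one. The only other polynomials that involve $x_3$ are $Q$ and
$$Q|_{x_1=\sigma}=(x_2+\sigma)x_3+\sigma x_2+\rho^2,\qquad Q|_{x_2=\sigma}=(x_1+\sigma)x_3+\sigma x_1+\rho^2 .$$
The latter two have linear coefficients, so their mutual resultants have degree at most two. Their resultants with $Q$ are cubic, but they factorize:
$$\operatorname{Res}_{x_3}\big(Q,\,Q|_{x_1=\sigma}\big)=(x_1-\sigma)(\rho-x_2)(\rho+x_2),$$
and likewise with $x_1$ and $x_2$ exchanged.

Lemma 3.7 now gives $F\in\mathcal P(k)$. Since $F$ is analytic in the non-zero invariants, Lemma 3.3(1) over $\overline{\mathbb Q}$ shows that it is polylogarithmic. ∎

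*Proof of Theorem 1.3.* By Theorem 1.2, each coefficient lies in $\mathcal B(U')$ for some finite covering $U'$ of a dense affine open subset of $\widetilde T$. By Lemma 2.2 and Proposition 2.9, it continues along all paths in $T$ and has unipotent monodromy on $\widetilde T$. Lemma 3.1 places it in $\mathcal B(\widetilde T)$. ∎

## 4 Applications and examples

### 4.1 Four off-shell legs

With $s$ restored, four of our discriminants are

$$\begin{aligned}
\Delta^-_{33}&=(st-p_1^2p_3^2-p_2^2p_4^2)^2-4p_1^2p_2^2p_3^2p_4^2,\\
\Delta^-_{11}&=s^2\big[(t-p_2^2-p_3^2)^2-4p_2^2p_3^2\big],\\
\Delta^+_{12}&=s^2\big[(s+t-p_1^2-p_3^2)^2-4p_2^2p_4^2\big],\\
\Delta^+_{31}&=(st-sp_3^2+p_2^2p_3^2-p_2^2p_4^2)^2-4s\,p_1^2p_2^2p_3^2 .
\end{aligned}$$

These are $r_1^2$, $s^2r_5^2$, $s^2r_6^2$ and $r_{10}^2$ in the notation of [H]. Up to rational factors, the eleven roots found there are $\rho$, $\rho'$ and the roots of $\Delta^-_{jj}$ and of $\Delta^+_{jl}$ with $j\ne l$. By Theorem 1.3, further loops can add only the nine roots with the opposite signs.

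### 4.2 Two light-like legs

Our method also sharpens Panzer's alphabet. Let $p_1^2=p_2^2=m=0$ and $s=1$, and write $p_3^2=z\bar z$ and $p_4^2=(1-z)(1-\bar z)$. His theorem expresses all coefficients as iterated integrals in eighteen letters [P, §3.6.5].

**Corollary 4.1.** *In these kinematics, the following thirteen letters suffice for all minors of ladder boxes and all orders:*

$$\begin{gathered}
z,\quad \bar z,\quad 1-z,\quad 1-\bar z,\quad z-\bar z,\quad t+z-z\bar z,\quad t+\bar z-z\bar z,\\
t,\quad t-p_3^2,\quad t-p_4^2,\quad 1+t-p_3^2,\quad 1+t-p_4^2,\quad 1+t-p_3^2-p_4^2 .
\end{gathered}$$

*Proof.* Here $\rho=\frac12$ and $c=(\frac12,\frac12,-\frac12)$. So $\Sigma=\{\pm\frac12\}$, the list $\mathcal Z$ is constant, and it contains no hyperbolas. The set $\Pi$ consists of the six points $(\pm\frac12,\pm\frac12,\pm\frac12)$ with mixed signs. The values of $\ell$ at these points form the second row.

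Cases 1 and 4 in the proof of Proposition 2.9 require $p_3^2p_4^2\,\rho'\Delta_0\ne0$. Since $2\rho'=\pm(z-\bar z)$ and $\Delta_0=(t+z-z\bar z)(t+\bar z-z\bar z)$, this gives the first row. By Lemmas 2.2 and 2.6 there are no other singularities. Lemma 3.1 then removes the remaining five of Panzer's letters. ∎

Together with the scale $s$, this is the alphabet that Canko and Pozzoli found for the three-loop ladder family [CP]. In these kinematics, no new letter appears beyond three loops.
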